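# A short proof of the critical exponent gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solan proved that in a geometrically finite Kleinian group, the stabilizers of $\mathrm{SL}_2(\mathbb R)$-orbits are either lattices or have critical exponent bounded away from $1$. We give a short proof from classical facts. It uses no entropy, leafwise measures or Margulis functions, and it quotes no measure classification or superrigidity theorem.

## 1. Introduction

Let $G=\mathrm{SL}_2(\mathbb C)$ and $H=\mathrm{SL}_2(\mathbb R)$. Let $\Gamma<G$ be discrete and put $X=G/\Gamma$. The stabilizer in $H$ of $x=g\Gamma$ is $\Gamma_x=H\cap g\Gamma g^{-1}$. The orbit $Hx$ is *periodic* if $\Gamma_x$ is a lattice in $H$. Let $o\in\mathbb H^2\subset\mathbb H^3$ be the point fixed by $\mathrm{SU}(2)$. The critical exponent of a discrete group $\Lambda<H$ is
$$\delta(\Lambda)=\limsup_{R\to\infty}\frac1R\log\#\{\lambda\in\Lambda: d(o,\lambda o)\le R\}\in[0,1].$$

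**Theorem A** (Solan [So]). *Let $\Gamma<G$ be geometrically finite. There is $\varepsilon_\Gamma>0$ such that for every $x\in X$, either $\Gamma_x$ is a lattice in $H$ or $\delta(\Gamma_x)\le1-\varepsilon_\Gamma$.*

We deduce it from the following statement.

**Theorem B.** *Let $\Gamma<G$ be geometrically finite. Suppose that $x_j\in X$, that $\delta(\Gamma_{x_j})\to1$, and that each periodic orbit contains $x_j$ for only finitely many $j$. Then $\Gamma$ is an arithmetic lattice.*

Theorem B also contains the known theorem that infinitely many periodic orbits force arithmeticity. That result is due to Margulis and Mohammadi [MM] for cocompact $\Gamma$, and to Bader, Fisher, Miller and Stover for lattices. For geometrically finite groups see [BFMS, §1].

### The previous proof

The only earlier proof of Theorem A that I know is Solan's. It starts with Bowen–Margulis–Sullivan measures and converts their entropy into leafwise dimension. A leafwise Markov chain then shows that their limits are $H$-invariant [So, §3]. Additive Margulis functions and a linearization analysis in the cusps exclude escape of mass and concentration on periodic orbits [So, §5]. The proof ends by quoting Ratner's theorem [R] and the superrigidity theorem of [BFMS], which rests on the Bader–Furman theory of algebraic representations of ergodic actions.

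### What is new

The contribution is the proof. We keep the plan of [MM, BFMS, So]: equidistribution, then superrigidity, then arithmeticity. There are three simplifications.

1. We use the bottom of the Laplace spectrum instead of entropy. This gives measures that are almost $H$-invariant *in total variation*, so invariance of the limit is immediate (§3).
2. One soft lemma then excludes loss of mass to funnels, to cusps and to periodic orbits (§4). It needs no estimates on how periodic orbits enter cusps.
3. The superrigidity theorem is replaced by a direct argument (§§6–7). Its core is that, for an irreducible orthogonal representation of $\Gamma$, one nonzero unipotent-invariant section forces the representation to extend to $G$.

The case of Ratner's theorem that we need has a short known proof, which we include in §5. As in [So], the constant $\varepsilon_\Gamma$ is ineffective.

**Borrowed ideas.** Lemma 1 adapts the projective-measure argument for relative property (T), used on homogeneous spaces by Ioana and Shalom [IS]. Miller [Mi] uses a related blow-up to exclude concentration on closed orbits. Section 5 is Ratner's shearing argument; compare [E]. Finite-dimensional spaces of sections go back to Margulis [Ma]. The lift to a projective bundle, and the use of the centralizer of a unipotent subgroup of $H$, come from [BFMS]. Encoding a circle by an element of $\mathrm{PGL}_2$ of a local field comes from [MM].

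## 2. Notation and classical facts

Put $u_z=\begin{pmatrix}1&z\\0&1\end{pmatrix}$ and $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$, and let
$$U=\{u_t:t\in\mathbb R\},\qquad N=\{u_z:z\in\mathbb C\},\qquad A=\{a_t:t\in\mathbb R\}.$$
Let $P<G$ be the upper triangular group. The groups $H$ and $N$ generate $G$. We have $\mathfrak{sl}_2(\mathbb C)=\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak r$, where $\mathfrak r=i\,\mathfrak{sl}_2(\mathbb R)$ is an irreducible $H$-module. Its $U$-fixed vectors form a line $\mathfrak r^U$, and $\exp\mathfrak r^U=\{u_{it}:t\in\mathbb R\}$.

We use the following classical results.

**(F1) The Elstrodt–Patterson–Sullivan formula** [Su, Thm. 2.17]. If $\Lambda<H$ is discrete and torsion-free and $\delta=\delta(\Lambda)\ge1/2$, then
$$\inf\{\|\nabla f\|_2^2: f\in C_c^\infty(\Lambda\backslash\mathbb H^2),\ \|f\|_2=1\}=\delta(1-\delta).$$
Finite generation is not required.

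**(F2) Moore's theorem** [Z, Ch. 2]. In a unitary representation of $H$ or of $G$, a vector fixed by $U$ or by $A$ is fixed by the whole group.

**(F3) Geometric finiteness** [Bo]. A non-elementary geometrically finite group $\Gamma<G$ is finitely generated. Let $\mathcal C\subset\mathbb H^3$ be the convex hull of its limit set. There is a $\Gamma$-invariant union $\mathcal B$ of disjoint open horoballs, possibly empty, such that $\{p\in\mathcal C:d(p,\mathbb H^3\setminus\mathcal B)\le R\}$ is compact modulo $\Gamma$ for every $R$.

**(F4) Trace fields.** A lattice $\Gamma<G$ is Zariski dense in $G$, even as a real algebraic group [Z, Ch. 3]. In particular, $(\operatorname{tr}\gamma)^2\notin\mathbb R$ for some $\gamma\in\Gamma$. Moreover, $\Gamma$ is conjugate into $\mathrm{SL}_2(K)$ for a number field $K$ [MR, §§3.1–3.2].

Let $\Gamma^{(2)}$ be the subgroup generated by squares, $K_0$ the field generated by its traces, and $\mathcal Q$ the quaternion algebra it spans over $K_0$. Then $\Gamma$ is arithmetic if its traces are algebraic integers, $K_0$ has exactly one complex place, and $\mathcal Q$ is ramified at all real places [MR, Thm. 8.3.2].

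**(F5) Borel–Harish-Chandra** [BH]; see [MR, §9.5]. If $\Gamma$ is an arithmetic lattice and $\Gamma_x$ is non-elementary, then $\Gamma_x$ is a lattice in $H$.

*Theorem B implies Theorem A.* If Theorem A fails, there are non-periodic orbits $Hx_j$ with $\delta(\Gamma_{x_j})\to1$. By Theorem B, $\Gamma$ is an arithmetic lattice. Elementary Fuchsian groups have exponent at most $1/2$, so (F5) makes $Hx_j$ periodic for large $j$. This is a contradiction. ∎

The rest of the paper proves Theorem B. Its hypotheses pass to finite-index subgroups, and its conclusion is a commensurability invariant. By Selberg's lemma we may therefore assume that $\Gamma$ is torsion-free. We may also assume that $\delta(\Gamma_{x_j})>1/2$ for all $j$. In particular $\Gamma$ is non-elementary.

## 3. Almost invariant measures

By (F1) there are real functions $f_j\in C_c^\infty(\Gamma_{x_j}\backslash\mathbb H^2)$ with $\|f_j\|_2=1$ and $\|\nabla f_j\|_2\to0$. View $f_j$ as an $\mathrm{SO}(2)$-invariant unit vector in $L^2(H/\Gamma_{x_j})$. Orbits of $a_t$ project to unit speed geodesics, so
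$$\|a_tf_j-f_j\|_2\le|t|\,\|\nabla f_j\|_2 .$$
Since $A$ and $\mathrm{SO}(2)$ generate $H$, we get $\|hf_j-f_j\|_2\to0$ for every $h\in H$.

Let $\mu_j$ be the probability measure on $Hx_j\subset X$ with density $f_j^2$. By Cauchy–Schwarz, the total variation norm satisfies
$$\|h\mu_j-\mu_j\|\le2\|hf_j-f_j\|_2\longrightarrow0\qquad(h\in H).\tag{1}$$

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For bounded Borel functions $f$ on $X$ put
$$\mathsf m(f)=\lim_\omega\int f\,d\mu_j,$$
and write $\mathsf m(E)=\mathsf m(1_E)$. By (1), $\mathsf m$ is an $H$-invariant positive linear functional. By the hypothesis of Theorem B, $\mathsf m(Y)=0$ for each periodic orbit $Y$.

Restricting $\mathsf m$ to $C_c(X)$ gives an $H$-invariant Radon measure $\mu$. It satisfies
$$\mu(C)\ge\mathsf m(C)\ \text{ for compact }C,\qquad \mu(O)\le\mathsf m(O)\ \text{ for open }O.\tag{2}$$

## 4. Funnels, cusps and periodic orbits

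A point far out in a funnel or cusp, or very close to a periodic orbit, has a preferred direction. If such points carried mass, this direction would have an $H$-invariant distribution. The next lemma shows that this is impossible.

**Lemma 1.** *Let $Z$ be $\mathbb P^1(\mathbb C)$ or the real projective plane $\mathbb P(\mathfrak r)$, with its usual metric, and let $\phi:X\to Z$ be Borel. Let $\mathcal F$ be a nonempty family of Borel subsets of $X$, closed under finite intersections and under translation by $H$. Suppose that for all $h\in H$ and $\eta>0$ there is $E\in\mathcal F$ with*
$$d(\phi(hx),h\phi(x))<\eta\quad\text{for all }x\in E.$$
*Then $\inf_{E\in\mathcal F}\mathsf m(E)=0$.*

*Proof.* Direct $\mathcal F$ by reverse inclusion. For $f\in C(Z)$ put
$$\lambda(f)=\lim_{E\in\mathcal F}\mathsf m\big(1_E\cdot (f\circ\phi)\big).$$
The limit exists by monotonicity when $f\ge0$, and hence for all $f$. It defines a measure $\lambda$ on $Z$ of mass $\inf_E\mathsf m(E)$.

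Replace $E$ by $hE$ in this limit. The invariance of $\mathsf m$, followed by the hypothesis and the uniform continuity of $f$, gives
$$\lambda(f)=\lim_E\mathsf m\big(1_E\cdot (f\circ\phi\circ h)\big)=\lim_E\mathsf m\big(1_E\cdot (f\circ h\circ\phi)\big)=\lambda(f\circ h).$$
So $\lambda$ is $H$-invariant.

As $t\to\infty$, all trajectories $u_tz$ in $Z$ converge to the same point, namely $\infty$ or $[\mathfrak r^U]$. Thus $\lambda$ is concentrated at that point. Since $H$ does not fix it, $\lambda=0$. ∎

**Proposition 2.** *The measure $\mu$ is a probability measure, and the union of the periodic orbits is $\mu$-null.*

*Proof.* For $x=g\Gamma$ define
$$r_1(x)=d(o,g\mathcal C),\qquad r_2(x)=d(o,\mathbb H^3\setminus g\mathcal B).$$
Then $|r_i(hx)-r_i(x)|\le d(o,ho)$. Let $\mathcal F_i$ consist of the Borel sets that contain $\{r_i>R\}$ for some $R$. This family is closed under finite intersections and translations.

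*Funnels.* Let $\Lambda_\Gamma\subset\mathbb P^1(\mathbb C)$ be the limit set, and let $\phi_1(g\Gamma)$ be a Borel choice of a point of $g\Lambda_\Gamma$. Both $\phi_1(hx)$ and $h\phi_1(x)$ lie in $hg\Lambda_\Gamma$. If they are distinct, the geodesic joining them lies in $hg\mathcal C$, at distance at least $r_1(hx)$ from $o$. So their visual distance tends to $0$ as $r_1(x)\to\infty$. Lemma 1 gives $\mathsf m(r_1>R)\to0$ as $R\to\infty$.

*Cusps.* If $r_2(x)>0$, let $\phi_2(x)\in\mathbb P^1(\mathbb C)$ be the center of the horoball of $g\mathcal B$ that contains $o$. Let $\phi_2$ be constant elsewhere. If $r_2(x)>d(o,h^{-1}o)$, then $o$ and $h^{-1}o$ lie in the same horoball, so $\phi_2(hx)=h\phi_2(x)$. Lemma 1 gives $\mathsf m(r_2>R)\to0$.

By (F3), the set $\{r_1\le R,\ r_2\le R\}$ is compact. Hence (2) gives $\mu(X)=1$.

*Periodic orbits.* Let $Y=Hy$ be periodic. The injective immersion $H/\Gamma_y\to X$ is proper. Otherwise some divergent sequence in $H/\Gamma_y$ would stay in a compact subset of $X$, where the injectivity radius is bounded below. This would give infinitely many disjoint balls of equal volume in $H/\Gamma_y$. Thus $Y$ is a closed submanifold.

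Consider the $H$-equivariant map
$$\Phi:\mathfrak r\times Y\to X,\qquad\Phi(v,y')=\exp(v)y'.$$
Since $\mathfrak r$ is complementary to $\mathfrak{sl}_2(\mathbb R)$, the tubular neighborhood theorem shows that $\Phi$ maps an open neighborhood $\Omega$ of $\{0\}\times Y$ diffeomorphically onto an open neighborhood of $Y$.

Put $\phi(\Phi(v,y'))=[v]\in\mathbb P(\mathfrak r)$ for $(v,y')\in\Omega$ with $v\neq0$, and let $\phi$ be constant elsewhere. Then $\phi(hx)=h\phi(x)$ on $\Phi(\Omega\cap h^{-1}\Omega)\setminus Y$. Apply Lemma 1 to the sets $O\setminus Y$ with $O\supset Y$ open. Using (2) and $\mathsf m(Y)=0$, we obtain
$$\mu(Y)\le\inf_O\mathsf m(O)=\inf_O\mathsf m(O\setminus Y)=0.$$

Finally, there are only countably many periodic orbits. If $Hg\Gamma$ is periodic, the circle $g^{-1}\mathbb P^1(\mathbb R)$ passes through three fixed points of loxodromic elements of $\Gamma$. There are countably many such circles, and each arises from just two cosets $Hg$. ∎

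## 5. The limit is Haar measure

**Proposition 3.** *The measure $\mu$ is $G$-invariant. In particular, $\Gamma$ is a lattice.*

This follows at once from Proposition 2 and Ratner's theorem. Here is the direct argument.

*Proof.* An orbit of positive measure for an $H$-invariant probability measure is periodic. By Proposition 2, almost every $H$-ergodic component $\nu$ of $\mu$ therefore gives measure zero to every $H$-orbit. We show that each such $\nu$ is $G$-invariant.

By (F2), $\nu$ is $U$-ergodic. The theorems of Birkhoff and Egorov, applied to a countable dense family of functions, give a Borel set $E$ with $\nu(E)>0.9$ such that for each $f\in C_c(X)$,
$$\frac1T\int_0^Tf(u_tx)\,dt\longrightarrow\nu(f)\quad\text{uniformly in }x\in E.\tag{3}$$

*Finding close pairs in $E$.* Fix a compact neighborhood $D$ of the identity in $H$, and normalize Haar measure so that $|D|=1$. By Fubini, the set
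$$E'=\{x:|\{h\in D:hx\in E\}|>0.8\}$$
has positive measure. Choose $x\in E'$ in the support of $\nu|_{E'}$. Since $\nu(Hx)=0$, there are points $h_n\exp(v_n)x\in E'$ with $h_n\to1$ in $H$ and $0\ne v_n\to0$ in $\mathfrak r$.

We have $|Dh_n\setminus D|\to0$. So for large $n$, the set of $h\in D$ for which both $hx$ and $h\exp(v_n)x$ lie in $E$ has measure greater than $1/2$. The condition $\mathrm{Ad}(h)v_n\in\mathfrak r^U$ defines a proper analytic subset of $H$, hence a null set. Choose $h$ in the first set and outside the second, and put $y_n=hx$ and $w_n=\mathrm{Ad}(h)v_n$. Then
$$y_n\in E,\qquad\exp(w_n)y_n\in E,\qquad w_n\to0,\qquad w_n\notin\mathfrak r^U.$$

*Shearing.* The polynomial $t\mapsto\mathrm{Ad}(u_t)w_n$ is nonconstant and has degree at most $2$. Let $T_n$ be the first positive time at which its norm is $1$. Then $T_n\to\infty$. Along a subsequence, the polynomials $p_n(s)=\mathrm{Ad}(u_{sT_n})w_n$ converge to a polynomial $p$ with $p(0)=0$ and $\|p(1)\|=1$. Since $\mathrm{Ad}(u_t)p_n(s)=p_n(s+t/T_n)$, the values of $p$ lie in $\mathfrak r^U$.

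For $f\in C_c(X)$ and $0\le a<b\le1$,
$$\frac1{b-a}\int_a^bf\big(u_{sT_n}\exp(w_n)y_n\big)\,ds=\frac1{b-a}\int_a^bf\big(\exp(p_n(s))\,u_{sT_n}y_n\big)\,ds.$$
Let $n\to\infty$ and then $b\downarrow a$. By uniform continuity, we may replace $p_n(s)$ by $p(a)$ with an error that tends to $0$. Then (3), applied to both sides, gives
$$\nu(f)=\nu\big(f\circ\exp p(a)\big).$$
Since $p$ is nonconstant, $\nu$ is invariant under all $u_{it}$. It is therefore invariant under $N$, and so under $G$. ∎

## 6. An extension lemma

From now on $\Gamma$ is a lattice, and $k$ denotes $\mathbb C$ or a finite extension of some $\mathbb Q_p$.

A *section* of a $\Gamma$-space $Z$ is a measurable map $s:G\to Z$, taken modulo null sets, with $s(g\gamma)=\gamma^{-1}s(g)$. The group $G$ acts on sections by $(g's)(g)=s(g'^{-1}g)$. We use two observations repeatedly.

- A $G$-invariant section is constant, and its value is fixed by $\Gamma$.
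- By (F2), a measurable function on $X$ that is invariant under $U$ or under $A$ is constant.

**Lemma 4.** *Let $\pi$ be an irreducible representation of $\Gamma$ on a finite-dimensional $k$-vector space $V$, preserving a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. If $V$ has a nonzero $U$-invariant section, then $\pi$ extends to a continuous representation of $G$.*

*Proof.* Let $\mathcal S$ be the vector space of sections of $V$. Translation is continuous for local convergence in measure. Hence any subgroup of $G$ acts continuously on any finite-dimensional subspace that it preserves.

*Step 1: there is a $P$-eigenvector.* The space $\mathcal S^U$ of $U$-invariant sections is finite-dimensional. To see this, take a maximal family in $\mathcal S^U$ whose values are linearly independent almost everywhere. By ergodicity of $U$, each $s\in\mathcal S^U$ lies almost everywhere in the pointwise span of this family. The coefficients are $U$-invariant functions on $X$, so they are constant.

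A connected solvable group acting continuously and linearly on a nonzero finite-dimensional $k$-space has an eigenvector. For $k=\mathbb C$ this is Lie's theorem, and for $p$-adic $k$ the action is trivial.

Apply this to $AN$, which normalizes $U$ and so acts on $\mathcal S^U$. Since $N=[AN,AN]$, we get $\mathcal S^N\ne0$. Apply it again to $P$ acting on $\mathcal S^N\subset\mathcal S^U$. We obtain $0\neq v\in\mathcal S^N$ and a character $\chi$ with $pv=\chi(p)v$ for all $p\in P$.

*Step 2: translates of $v$ have constant pairings.* For sections $s,s'$, the pointwise pairing $\langle s,s'\rangle$ is a function on $X$. The function $\langle v,v\rangle$ is $U$-invariant, hence constant.

Let $w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. For $a\in A$ we have $av=\chi(a)v$ and $awv=\chi(a)^{-1}wv$. Thus $\langle v,wv\rangle$ is $A$-invariant, hence constant.

Since $G$ is doubly transitive on $G/P$, every pair $(g_1v,g_2v)$ is, up to scalars, a translate of $(v,v)$ or of $(v,wv)$. So any two elements of $W=\operatorname{span}(Gv)$ have constant pairing.

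*Step 3: $W$ is the required extension.* The essential range of $v$ spans a nonzero $\Gamma$-invariant subspace, so it spans $V$. By Fubini, there are translates $s_1,\dots,s_d$ of $v$ whose values form a basis of $V$ on a set of positive measure. Their Gram matrix is constant and invertible, so their values form a basis almost everywhere.

Each $s\in W$ has constant pairings with the $s_i$, so it is a combination of them with constant coefficients. Thus $\dim W=d$, and evaluation $e(g):W\to V$, $s_i\mapsto s_i(g)$, is an isomorphism for almost every $g$.

Let $\tau$ be the continuous representation of $G$ on $W$. For each $g'\in G$ and $\gamma\in\Gamma$ we have, almost everywhere,
$$e(g'^{-1}g)=e(g)\tau(g'),\qquad e(g\gamma)=\pi(\gamma)^{-1}e(g).$$
By the first identity, $e(g)\tau(g)$ is left invariant, so it equals a constant isomorphism $e_0$. The second identity now gives $\pi(\gamma)=e_0\tau(\gamma)e_0^{-1}$. ∎

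By (F4), after conjugating we may assume that $\Gamma\subset\mathrm{SL}_2(K)$, where $K\subset\mathbb C$ is a number field stable under complex conjugation. For every embedding $\sigma:K\to k$, the group $\sigma(\Gamma)$ is Zariski dense in $\mathrm{SL}_2$. Call $\sigma$ *standard* if $k=\mathbb C$ and $\sigma|_{K_0}$ is the identity or complex conjugation.

**Corollary 5.** *Let $\Gamma$ act on $\mathrm{PGL}_2(k)$ by conjugation through $\sigma$. If $\sigma$ is not standard, the only $U$-invariant section of $\mathrm{PGL}_2(k)$ is the constant $1$.*

*Proof.* Let $S$ be the representation of $\mathrm{SL}_2(k)$ on the space $V$ of quartic forms on $k^2$. It is irreducible, has dimension $5$, and preserves a nondegenerate symmetric bilinear form. To $B\in\mathrm{PGL}_2(k)$ associate the quartic form
$$\xi\longmapsto\det(\xi,B\xi)^2/\det B .$$
This assignment is equivariant, and the form is zero only for $B=1$. So a nontrivial $U$-invariant section of $\mathrm{PGL}_2(k)$ gives a nonzero one of $V$. By Lemma 4, $S\circ\sigma$ then extends to a continuous irreducible representation of $G$. As $G$ is connected, $k=\mathbb C$.

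The finite-dimensional irreducible complex representations of $G$ are $\mathrm{Sym}^a\otimes\overline{\mathrm{Sym}^b}$. Since $5$ is prime, there is $c\in\mathrm{GL}(V)$ with
$$S(\sigma(\gamma))=c\,S(\iota(\gamma))\,c^{-1}\qquad(\gamma\in\Gamma),$$
where $\iota$ is the identity or complex conjugation. By Zariski density, $c$ normalizes $S(G)\cong\mathrm{PGL}_2(\mathbb C)$, whose algebraic automorphisms are inner.

Hence $\sigma(\gamma)=\pm b\,\iota(\gamma)b^{-1}$ for a fixed $b\in G$. The sign is a homomorphism, so it is trivial on $\Gamma^{(2)}$. Taking traces shows that $\sigma$ is standard. ∎

## 7. Arithmeticity

**Proposition 6.** *If $\sigma:K\to k$ is not standard, then $\sigma(\Gamma)$ is bounded.*

*Proof.* Suppose that $\sigma(\Gamma)$ is unbounded. Since $k^\times/(k^\times)^2$ is finite, there is a finite extension $k'$ in which all quadratic polynomials over $k$ split. Put $L=\mathrm{PGL}_2(k')$ and $\mathbb P^1=\mathbb P^1(k')$, with $\Gamma$ acting through $\sigma$. Corollary 5 applies over $k'$ as well.

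*Step 1: every $U$-invariant section $\theta$ of $\mathrm{Prob}(\mathbb P^1)$ consists of point masses.*

The group $L$ acts simply transitively on triples of distinct points. Restricting $\theta_g^{\otimes3}$ to these triples gives a measure $\eta_g$ on $L$ of mass at most $1$. Fix a compact neighborhood $D$ of the identity in $L$, and put $F(g,l)=\eta_g(lD)$. Then
$$F(g\gamma,\sigma(\gamma)^{-1}l)=F(g,l),\qquad0\le F\le1,\qquad\int_LF(g,l)\,dl=\eta_g(L)\,|D^{-1}|.$$
So $F$ is a $U$-invariant vector in $L^2((G\times L)/\Gamma)$. By (F2) it is $G$-invariant. Thus $F(g,l)=F_0(l)$ for some $F_0\in L^2(L)$ that is invariant under left translation by $\sigma(\Gamma)$. An unbounded subgroup fixes no nonzero vector of $L^2(L)$, so $F=0$.

Hence almost every $\theta_g$ is supported on at most two points. Let $B(g)\in L$ be the unique involution fixing both if there are two, and let $B(g)=1$ otherwise. This is a $U$-invariant section, so $B=1$ by Corollary 5.

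*Step 2: the space of finite measures on $\mathbb P^1$ has no nonzero $H$-invariant section.*

The total mass of such a section $\theta$ is constant, so we may assume it is $1$. For $n\in N$, the section $(\theta+n\theta)/2$ is $U$-invariant, because $N$ is abelian. By Step 1 it consists of point masses. Hence so does $\theta$, and $n\theta=\theta$.

Thus $\theta$ is invariant under $\langle H,N\rangle=G$. It follows that $\sigma(\Gamma)$ fixes a point of $\mathbb P^1$, contradicting Zariski density.

*Step 3: the orbits $Hx_j$ produce an $H$-invariant section.*

Let $\Gamma$ act on the compact space $Z=\mathbb P(\mathrm{Mat}_2(k))$ by
$$\gamma\cdot[M]=[\sigma(\gamma)\,M\,\sigma(\bar\gamma)^{-1}].$$
Write $x_j=g_j\Gamma$ and $\Delta_j=\Gamma\cap g_j^{-1}Hg_j$. The equations $\gamma M=M\bar\gamma$, for $\gamma\in\Delta_j$, are linear over $K$. They have the nonzero complex solution $g_j^{-1}\bar g_j$, so they have a nonzero solution over $K$. Applying $\sigma$ gives a point $z_j\in Z$ fixed by $\Delta_j$.

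Therefore $hx_j\mapsto[hg_j,z_j]$ is a well-defined $H$-equivariant lift of $Hx_j$ to the bundle $(G\times Z)/\Gamma$, where $(g,z)\gamma=(g\gamma,\gamma^{-1}z)$. The lifts of the measures $\mu_j$ still satisfy (1), so their weak-$*$ limit along $\omega$ is $H$-invariant. Since $Z$ is compact, this limit projects to $\mu$, which is Haar measure by Proposition 3.

Lift the limit to $G\times Z$ and disintegrate it over $G$. By uniqueness of disintegration, we obtain an $H$-invariant section $\nu$ of $\mathrm{Prob}(Z)$.

*Step 4: the contradiction.*

Sending a rank-one matrix to its image is an equivariant map to $\mathbb P^1$. By Step 2, almost every $\nu_g$ gives measure zero to the rank-one matrices. So it is carried by $\mathrm{PGL}_2(k)$.

For $M\ne M'$ in $\mathrm{PGL}_2(k)$, the element $MM'^{-1}$ has one or two fixed points in $\mathbb P^1$, by the choice of $k'$. Acting by $\gamma$ on the pair $(M,M')$ conjugates this element by $\sigma(\gamma)$. Integrate the uniform measure on its fixed points against $\nu_g\otimes\nu_g$, over the set $\{M\neq M'\}$. The result is an $H$-invariant section of finite measures on $\mathbb P^1$, so it vanishes by Step 2.

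Hence $\nu_g\otimes\nu_g$ is carried by the diagonal. That is, $\nu_g$ is the point mass at some $M(g)\in\mathrm{PGL}_2(k)$, and $M$ is an $H$-invariant section of $Z$.

For $n\in N$, the pointwise product $(nM)M^{-1}$ is a $U$-invariant section of $\mathrm{PGL}_2(k)$ for the conjugation action. Corollary 5 gives $nM=M$. So $M$ is $G$-invariant, and its constant value satisfies
$$\sigma(\gamma)=M\sigma(\bar\gamma)M^{-1}\quad\text{in }\mathrm{PGL}_2(k)\qquad(\gamma\in\Gamma).$$
Applying the class function $\operatorname{tr}^2/\det$ shows that $(\operatorname{tr}\gamma)^2$ is real for every $\gamma\in\Gamma$. This contradicts (F4). ∎

*Proof of Theorem B.* By Proposition 3, $\Gamma$ is a lattice. We check the criterion in (F4).

By Proposition 6, $\Gamma$ is bounded at every finite place of $K$. Its eigenvalues therefore have absolute value $1$ at all these places, so its traces are algebraic integers.

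Now take an embedding $K_0\to\mathbb C$ other than the identity and complex conjugation, and extend it to $\sigma:K\to\mathbb C$. By Proposition 6, $\sigma(\Gamma)$ is bounded, hence conjugate into $\mathrm{SU}(2)$. So the embedding of $K_0$ is real, and $\mathcal Q\otimes_\sigma\mathbb R$ is the real span of $\mathrm{SU}(2)$, which is Hamilton's quaternion algebra.

Since $K_0\not\subset\mathbb R$, the field $K_0$ has exactly one complex place, and $\mathcal Q$ is ramified at every real place. Thus $\Gamma$ is arithmetic. This proves Theorem B, and with it Theorem A. ∎
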